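\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cE}{\mathcal E}
\newcommand{\bE}{\bar{\mathcal E}}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tr}{\operatorname{Tr}}
\allowdisplaybreaks

\title{Negative replicas and the onset of pattern decorrelation\\ in the Hopfield model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a partially annealed Hopfield network the patterns are sampled with weight $Z^n$, where $Z$ is the neuronal partition function at inverse temperature $\beta$. Replica symmetric computations predict that a fixed $n<0$ decorrelates the patterns and raises the zero-temperature capacity to $\alpha_c=1$. We study $n<0$ without any ansatz, for Boolean patterns at every positive load, and find that the relevant parameter is $|n|\beta/N$. When it vanishes, the free energy, the cross-talk between patterns and the law of the local fields converge to their quenched values. At fixed $n$ so does the whole free energy profile around every pattern, and the retrieval region is therefore not enlarged. When the parameter diverges and the temperature vanishes, the patterns acquire the stability margin $(1-\alpha)_+$, which recovers $\alpha_c=1$. A bias in the pattern distribution is removed earlier, on the scale $|n|\beta\sim\sqrt N$. The main step is a large deviation bound of speed $N^2$ for the Hopfield free energy.
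\end{abstract}

\noindent\textbf{Keywords:} partial annealing, Hopfield model, negative replicas, disorder chaos, large deviations

\section{Introduction}

The statistical mechanics of associative memories usually treats the stored patterns as frozen \cite{Hopfield,AGS}. \emph{Partial annealing} \cite{PCS,DFM,FD} lets them move slowly, with the neuronal free energy as their Hamiltonian and with an inverse temperature $\beta'$ of their own. The partition function of the two-level system is then $\E Z^n$, where $n=\beta'/\beta$ is a real number. Negative values of $n$ favour frustrated samples, and so offer a thermodynamic mechanism for reducing the interference between memories.

\medskip
Dotsenko, Franz and M\'ezard \cite{DFM} studied this regime by the replica method and predicted a substantial gain in capacity. Albanese, Alessandrelli, Barra, Franz and Ricci-Tersenghi \cite{AABFR} rederived the replica symmetric (RS) free energy for real $n$ by Guerra's interpolation, assuming that the order parameters self-average. Their equations give a retrieval region that grows as $n$ decreases and reaches $\alpha_c=1$ at zero temperature. Their simulations show the patterns decorrelating.

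\medskip
On the rigorous side, the quenched free energy of the Hopfield model has recently been determined by Ali, Boursier, Chen, Ho, Issa and Mourrat \cite{ABCHIM}; see also \cite{BD,CCM}. Negative moments are governed by the rare samples whose partition function is unusually small, and the results we know of concern Gaussian spin glasses. For the zero-field Sherrington--Kirkpatrick (SK) model it was predicted in \cite{DFM} that the free energy keeps its quenched value for $n<0$, a question studied in \cite{Tal07,WKChen}. Huang and Sellke \cite{HS} proved that the corresponding ground state deviations have speed $N^2$ in zero-field spherical models. The same speed is expected for Ising spins \cite{CGKLM}. The Hopfield model raises further difficulties: its disorder is Boolean, its bipartite form is non-convex, and its retrieval states are only polynomially many.

\medskip
The purpose of this work is to determine, without assumptions on the order parameters, when negative replicas change the network. Put $\gamma=|n|\beta$.
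\begin{itemize}
\item For $\gamma=o(N)$ the free energy is the quenched one (Theorem~\ref{thm:free}), and so are the pattern cross-talk and the law of the local fields (Theorem~\ref{thm:weak}). For bounded $\gamma$, which includes every fixed $n<0$ and $\beta$, the entire retrieval landscape is the quenched one (Theorem~\ref{thm:land}). This corrects the RS phase diagram of \cite{DFM,AABFR}.
\item The condition $\gamma=o(N)$ has the right order. For $\gamma/N\to\infty$ and vanishing temperature, the patterns have a positive stability margin exactly when $\alpha<1$ (Theorem~\ref{thm:strong}).
\item For biased patterns there is a further threshold at $\gamma\sim\sqrt N$ (Theorem~\ref{thm:bias}).
\end{itemize}
Three ideas are borrowed. That many nearly orthogonal low states force speed $N^2$ comes from \cite{HS}. Our chaos estimate adapts Chatterjee's argument for the SK model \cite{Chatterjee}. The separation of finitely many Boolean patterns from a Gaussian remainder is a version of the reduction in \cite{ABCHIM}.

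\medskip
Sec.~\ref{sec:gen} introduces the model and some standard tools. Sec.~\ref{sec:free} computes the free energy, and Sec.~\ref{sec:patterns} describes the patterns. Sec.~\ref{sec:concl} lists what remains open. Two interpolation computations are given in the appendices.

\section{Generalities}\label{sec:gen}

Let $\xi$ be the $P\times N$ matrix whose rows are the patterns $\xi^\mu$. Under $\PP$ its entries are independent uniform signs, and $\alpha_N=P/N\to\alpha\in(0,\infty)$. The Hebbian matrix is $J=\xi^\top\xi/N$. For $\sigma\in\Omega=\{-1,1\}^N$, the Mattis magnetizations and the Hamiltonian are
\[
m_\mu(\sigma)=\frac{\xi^\mu\cdot\sigma}{N},\qquad
H(\sigma|\xi)=-\frac{|\xi\sigma|^2}{2N}=-\frac N2\sum_\mu m_\mu(\sigma)^2 .
\]
For a probability measure $\rho$ on $\Omega$ with entropy $S(\rho)$, set
\begin{equation}\label{eq:var}
\cG_T(\rho|\xi)=\rho\big(H(\cdot|\xi)\big)-TS(\rho),\qquad
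\cE_T(\xi)=\min_\rho\cG_T(\rho|\xi),\qquad \bE_T=\E\,\cE_T .
\end{equation}
For $T=1/\beta>0$ we have $\cE_T=-T\log Z$ with $Z=\sum_\sigma e^{-\beta H}$, and $\cE_0$ is the ground state energy. These definitions make sense for any real matrix, and always
\begin{equation}\label{eq:elem}
\cE_T\le\min_\sigma H\le0,\qquad 0\le\cE_T-\cE_{T'}\le(T'-T)N\log2\quad(T\le T').
\end{equation}

For $n<0$ we have $Z^n=e^{\gamma\cE_T}$ with $\gamma=|n|\beta=-\beta'$. The partially annealed law of the patterns and its free energy are thus
\begin{equation}\label{eq:model}
\PP_\gamma(\xi)=\frac{e^{\gamma\cE_T(\xi)}\PP(\xi)}{\E e^{\gamma\cE_T}},\qquad
f_N(T,\gamma)=\frac1{\gamma N}\log\E e^{\gamma\cE_T}=-\frac1{\beta nN}\log\E Z^n .
\end{equation}
The function $f_N$ is nondecreasing in $\gamma$, and $f_N(T,0)=\bE_T/N$ is the quenched free energy. We let $\gamma$ and $T$ depend on $N$, with $T\in[0,T_0]$ for an arbitrary fixed $T_0>0$.

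We write $\|\cdot\|$ and $\|\cdot\|_F$ for the operator and Frobenius norms, $\|A\|_*=\max_{\sigma\in\Omega}|A\sigma|$, and $d_H$ for the Hamming distance. All estimates are for $N$ large enough. We use the following known facts.
\begin{enumerate}
\item[(F1)] There is $L=L(\alpha)$ such that any matrix $A$ with $N$ columns, at most $P$ rows and independent centred entries bounded by $2$ satisfies $\PP(\|A\|>L\sqrt N)\le2e^{-N}$ and $\E\|A\|^2\le L^2N$ \cite[Sec.~4.4]{Vershynin}.
\item[(F2)] If $g$ is convex and $\ell$-Lipschitz on $[-1,1]^m$, then for uniform signs $\PP(|g-\E g|\ge t)\le Ce^{-t^2/(C\ell^2)}$, with $C$ universal (Talagrand; see \cite[Ch.~7]{BLM}).
\item[(F3)] If $\mathcal A\subset\{-1,1\}^m$ has uniform measure at least $1/2$, then $\PP(d_H(\cdot,\mathcal A)\ge t)\le2e^{-t^2/m}$. Any law $\QQ$ on $\{-1,1\}^m$ can be coupled with the uniform law so that $\E d_H\le\sqrt{m\,\mathrm{KL}(\QQ\|\PP)/2}$ (Marton; see \cite[Chs.~6--8]{BLM}).
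\item[(F4)] For any real matrix $A$ with $N$ columns there is a probability vector $(p_i)$ such that $|Ax|^2\le2\|A\|_*^2\sum_ip_ix_i^2$ for all $x$ (the little Grothendieck theorem \cite[Sec.~5]{Pisier}).
\end{enumerate}
By (F1), $|\bE_T|\le C_0N$ with $C_0=T_0\log2+L^2/2$. Jensen's inequality and \eqref{eq:elem} then give
\begin{equation}\label{eq:density}
\frac{d\PP_\gamma}{d\PP}\le e^{\gamma(\cE_T-\bE_T)}\le e^{C_0\gamma N}.
\end{equation}

\begin{lemma}\label{lem:conc}
Let $\cE'_T$ be the minimum in \eqref{eq:var} over measures supported on a deterministic nonempty set $\Omega'\subset\Omega$. For every $\eps>0$ there is $c>0$, independent of $T$ and $\Omega'$, such that $\PP(|\cE'_T-\E\cE'_T|\ge\eps N)\le e^{-cN}$. The same holds if one pattern is fixed to be $(1,\dots,1)$.
\end{lemma}

\begin{proof}
In $H$, replace $|y|^2/2$, where $y=\xi\sigma$, by $\max_{|v|\le LN}(v\cdot y-|v|^2/2)$. The modified $\cE'_T$ is concave and $L\sqrt N$-Lipschitz in $\xi$. It equals the original one when $\|\xi\|\le L\sqrt N$, and always differs from it by at most $NP/2$. Apply (F1) and (F2). Fixing one pattern does not change the law of $\|\xi\|$, because multiplying columns by signs preserves the norm.
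\end{proof}

\section{Interpolating the disorder: the free energy at negative $n$}\label{sec:free}

We show that altering a small fraction of the pattern entries cannot raise $\cE_T$ appreciably. To do so we build a nearly optimal trial measure that gives little weight to every subspace of small dimension. This property is measured by
\[
\cK_d(\rho)=\max\big\{\rho(|\Pi\sigma|^2):\ \Pi\text{ an orthogonal projector of rank }d\big\}.
\]
Until Theorem~\ref{thm:tail}, the temperature $T>0$ is fixed and $C$ denotes constants depending only on $(\alpha,\beta)$.

\paragraph{Signal and noise.}
Let $\theta=\sqrt{\beta/N}$, $R=(L\sqrt\beta+2\sqrt\alpha)^2$ and $K=\max\{1,48R^2/\alpha\}$. Fix an integer $k\ge\beta R$ and $\tau\in(0,1/2)$. Split the patterns into $G=\lfloor\tau P/k\rfloor$ disjoint \emph{groups} $\chi^1,\dots,\chi^G$ of $k$ patterns each, and a \emph{bulk} $\xi^0$ of $P_1=P-kG$ patterns. Each group will in turn supply the signal, while the bulk supplies the noise.

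For a $P_1\times N$ matrix $\zeta$, a $k\times N$ matrix $\chi$ and a set $A\subset\mathbb R^{P_1}$, define
\[
Z_A(\zeta,\chi)=\sum_{\sigma\in\Omega}w_\chi(\sigma)\int_A\cN(dz)\,e^{\theta z\cdot\zeta\sigma},
\qquad w_\chi(\sigma)=e^{\beta|\chi\sigma|^2/2N},
\]
where $\cN$ is the standard Gaussian measure. For $A=\mathbb R^{P_1}$ this is the Hubbard--Stratonovich form of the Hopfield partition function with patterns $(\zeta,\chi)$. We restrict the hidden variables to
\[
D=\{z:\ |z|^2\le RN,\ \|z\|_4^4\le KN\},
\]
which prevents retrieval of bulk patterns. Appendix~\ref{app:sep} shows that this costs little.

\begin{lemma}\label{lem:sep}
If $\zeta$ and $\chi$ have independent uniform sign entries, then
\[
\E\log Z\le\E\log Z_D(\zeta,\chi)+C(\tau+k^{-1/2})N+o(N).
\]
\end{lemma}

\paragraph{Disorder chaos.}
Let $\omega_{\zeta,\chi}$ be the Gibbs measure on $x=(\sigma,z)\in\Omega\times D$ associated with $Z_D(\zeta,\chi)$. Take two systems $(\zeta,\chi)$ and $(\zeta',\chi')$ with uniform sign entries. The pairs $(\zeta^\mu_i,\zeta'^\mu_i)$ are independent with correlation $r$, while $\chi$ and $\chi'$ are independent of each other and of $(\zeta,\zeta')$. Denote by $\langle\cdot\rangle_r$ the average over this disorder and over $(x,x')\sim\omega_{\zeta,\chi}\otimes\omega_{\zeta',\chi'}$. The visible and hidden overlaps are $q=\sigma\cdot\sigma'/N$ and $p=z\cdot z'/N$.

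\begin{lemma}\label{lem:chaos}
There is $r_0=r_0(\alpha,\beta)\in(0,1)$ such that, for fixed $\delta>0$, $s\in(0,1]$ and $d=\lceil\delta N\rceil$,
\[
\langle q^{2d}\rangle_{r_0^s}\le(C\delta)^{sd}.
\]
\end{lemma}

\begin{proof}
Let $W=N(q^2+p^2)$ and $\Phi(r,a)=\langle e^{aW}\rangle_r$. Appendix~\ref{app:stream} proves that
\begin{equation}\label{eq:stream}
\partial_r\Phi\le2\beta\,\partial_a\Phi+C\sqrt N\,\Phi\qquad(0\le r\le1,\ a\ge0).
\end{equation}

At $r=0$ the two samples are independent. The law of each is invariant under a sign change of any $\sigma_i$, compensated by the $i$th columns of $\zeta$ and $\chi$. It is also invariant under a sign change of any $z_\mu$, compensated by the $\mu$th row of $\zeta$. Given the $|z_\mu|$ and $|z'_\mu|$, the variables $\sqrt Nq$ and $\sqrt Np$ are therefore independent weighted sums of independent signs. Their variances are $1$ and $N^{-1}\sum_\mu(z_\mu z'_\mu)^2\le K$. Such a sum $Y$ of variance $v$ satisfies $\E e^{aY^2}\le(1-2av)^{-1/2}$ for $2av<1$. Hence $\Phi(0,a_0)\le2$ for $a_0=1/(4K)$.

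Put $r_0=\min\{1/2,a_0/(4\beta)\}$. Integrating \eqref{eq:stream} along the line $a=a_0-2\beta r$ gives $\Phi(r_0,a_0/2)\le2e^{C\sqrt N}$. Since $y^d\le d!\,e^y$ for $y\ge0$,
\[
\langle q^{2d}\rangle_{r_0}\le2e^{C\sqrt N}d!\Big(\frac2{a_0N}\Big)^d\le(C\delta)^d .
\]

Finally, for $\bm i=(i_1,\dots,i_{2d})$ let $g_{\bm i}(\zeta)=\E_\chi\,\omega_{\zeta,\chi}(\sigma_{i_1}\cdots\sigma_{i_{2d}})$. Expanding these functions in the Walsh basis gives
\[
\langle q^{2d}\rangle_r=N^{-2d}\sum_{\bm i}\E\big[g_{\bm i}(\zeta)g_{\bm i}(\zeta')\big]=\sum_{\ell\ge0}c_\ell r^\ell,
\qquad c_\ell\ge0,\quad\sum_\ell c_\ell\le1 .
\]
By H\"older's inequality, $\sum_\ell c_\ell r_0^{s\ell}\le(\sum_\ell c_\ell r_0^\ell)^s$, which proves the lemma.
\end{proof}

\paragraph{A delocalized trial measure.}
Retrieval states are too few for Lemma~\ref{lem:chaos} to apply to the full model. We compensate for this by averaging over the $G\asymp N$ independent groups.

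\begin{proposition}\label{prop:trial}
For every $\eps>0$ there are $\delta>0$ and probability measures $\rho_\xi$ on $\Omega$ such that, with $d=\lceil\delta N\rceil\le\min\{P,N\}$,
\[
\E\big[\cG_T(\rho_\xi|\xi)-\cE_T(\xi)\big]\le\eps N,\qquad\E\,\cK_d(\rho_\xi)\le\eps N .
\]
\end{proposition}

\begin{proof}
Let $r=r_0^{s/2}$, and obtain $\zeta$ from $\xi^0$ by flipping each entry independently with probability $(1-r)/2$. Let $\rho_{\zeta,\chi}$ be the $\sigma$-marginal of $\omega_{\zeta,\chi}$. Set
\[
\rho_j=\E[\rho_{\zeta,\chi^j}\mid\xi],\qquad\rho_\xi=\frac1G\sum_{j=1}^G\rho_j .
\]

\emph{Free energy.} Put $I(\sigma)=\int_D\cN(dz)e^{\theta z\cdot\zeta\sigma}$, so that $\rho_{\zeta,\chi^j}=w_{\chi^j}I/Z_D$. Discard the other groups, restrict $z$ to $D$ and apply Jensen's inequality. This gives
\[
-\beta H(\sigma|\xi)\ge\log w_{\chi^j}(\sigma)+\log I(\sigma)+\theta\,\omega_{\zeta,\chi^j}\big(z\cdot(\xi^0-\zeta)\sigma\,\big|\,\sigma\big).
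\]
Averaging over $\sigma$ and adding the entropy, we obtain
\[
-\beta\cG_T(\rho_{\zeta,\chi^j}|\xi)\ge\log Z_D(\zeta,\chi^j)+\theta\,\omega_{\zeta,\chi^j}\big(z\cdot(\xi^0-\zeta)\sigma\big).
\]
We have $\E[\xi^0\mid\zeta,\chi^j]=r\zeta$, and $|\theta z\cdot\zeta\sigma|\le\sqrt{\beta RN}\|\zeta\|$ on $D$. The last term therefore has expectation at least $-C(1-r)N\ge-CsN$. Since $\cG_T$ is convex in $\rho$, Lemma~\ref{lem:sep} yields
\begin{equation}\label{eq:deficit}
\E\big[\cG_T(\rho_\xi|\xi)-\cE_T(\xi)\big]\le C(\tau+k^{-1/2}+s)N+o(N).
\end{equation}

\emph{Delocalization.} Every probability measure $\rho$ on $\Omega$ satisfies
\begin{equation}\label{eq:welch}
\cK_d(\rho)\le2N\big[\rho^{\otimes2}(q^{2d})\big]^{1/(2d)},
\end{equation}
which is a form of Welch's bound \cite{Welch}. To see this, let $v=\sigma/\sqrt N$ and $A=\rho\big(v^{\otimes d}(v^{\otimes d})^\top\big)$, so that $\|A\|_F^2=\rho^{\otimes2}(q^{2d})$. Given $\Pi$ of rank $d$, let $\Pi'$ project onto the symmetric $d$-tensors over its range. The rank of $\Pi'$ is $\binom{2d-1}{d}\le4^d$, and so
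\[
\big[\rho(|\Pi v|^2)\big]^d\le\rho(|\Pi v|^{2d})=\Tr(\Pi'A)\le2^d\|A\|_F .
\]

Given $\xi^0$, the measures $\rho_j$ are independent with a common mean $\bar\rho$. Two conditionally independent copies of $\zeta$ have correlation $r^2=r_0^s$, so $\E\,\bar\rho^{\otimes2}(q^{2d})=\langle q^{2d}\rangle_{r_0^s}$. By \eqref{eq:welch}, Jensen's inequality and Lemma~\ref{lem:chaos},
\[
\E\,\cK_d(\bar\rho)\le2N(C\delta)^{s/2}.
\]
The matrices $\rho_j(\sigma\sigma^\top)$ have Frobenius norm at most $N$. By conditional independence, $M=(\rho_\xi-\bar\rho)(\sigma\sigma^\top)$ satisfies $\E\|M\|_F^2\le N^2/G$. As $\Tr(\Pi M)\le\sqrt d\,\|M\|_F$, we conclude that
\begin{equation}\label{eq:spread}
\E\,\cK_d(\rho_\xi)\le2N(C\delta)^{s/2}+N\sqrt{d/G},\qquad\frac dG\to\frac{\delta k}{\tau\alpha}.
\end{equation}
Choose $\tau$, $k$ and $s$ to make \eqref{eq:deficit} small. Then choose $\delta$ to make \eqref{eq:spread} small.
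\end{proof}

\paragraph{Deviations at speed $N^2$.}
For any real $P\times N$ matrices $\xi,\eta$ and any $\rho$, we claim that
\begin{equation}\label{eq:robust}
\cE_T(\eta)\le\cG_T(\rho|\xi)+\frac{\|\xi\|^2}{2N}\cK_d(\rho)+\frac{\|\xi\|\,\|\eta-\xi\|_F}{\sqrt d}.
\end{equation}
Let $Q$ project onto the top $d$ left singular vectors of $\Delta=\eta-\xi$. Then $\|(1-Q)\Delta\|\le\|\Delta\|_F/\sqrt d$, whence
\[
|\eta\sigma|^2\ge|(1-Q)\eta\sigma|^2\ge|\xi\sigma|^2-|Q\xi\sigma|^2-2N\|\xi\|\,\|\Delta\|_F/\sqrt d .
\]
Moreover $|Q\xi\sigma|\le\|\xi\|\,|\Pi\sigma|$, where $\Pi$ is a projector of rank $d$ whose range contains that of $\xi^\top Q$. Using $\rho$ as a trial measure for $\eta$ proves \eqref{eq:robust}.

For a set $U$ of neurons, let $\xi^{[U]}$ denote $\xi$ with the columns in $U$ set to zero. The case $U=\emptyset$ of the next theorem is the large deviation bound. General $U$ will be needed in Sec.~\ref{sec:patterns}.

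\begin{theorem}\label{thm:tail}
For every $\eps>0$ there is $c=c(\alpha,T_0,\eps)>0$ such that, for all large $N$ and all $T\in[0,T_0]$,
\[
\PP\Big(\max_{|U|\le cN}\cE_T(\xi^{[U]})>\bE_T+\eps N\Big)\le e^{-cN^2}.
\]
\end{theorem}

\begin{proof}
First fix $T>0$, and take $\delta$ and $\rho_\xi$ from Proposition~\ref{prop:trial}. Let $\mathcal A$ be the set of $\xi$ for which
\[
\|\xi\|\le L\sqrt N,\quad\cE_T(\xi)\le\bE_T+\eps N,\quad
\cG_T(\rho_\xi|\xi)-\cE_T(\xi)\le8\eps N,\quad\cK_d(\rho_\xi)\le8\eps N .
\]
Since $\cG_T-\cE_T\ge0$, Markov's inequality, (F1) and Lemma~\ref{lem:conc} give $\PP(\mathcal A)\ge1/2$.

Suppose that a sign matrix $\eta$ is within Hamming distance $\eps^2\delta N^2/8$ of some $\xi\in\mathcal A$, and that $|U|P\le\eps^2\delta N^2/2$. Then $\|\eta^{[U]}-\xi\|_F^2\le\eps^2\delta N^2$, and \eqref{eq:robust} gives
\[
\cE_T(\eta^{[U]})\le\bE_T+(9+4L^2+L)\eps N .
\]
By (F3), the remaining $\eta$ have probability at most $2\exp(-\eps^4\delta^2N^3/(64P))$. Rescaling $\eps$ proves the claim at this $T$. By \eqref{eq:elem}, the claim on $[0,T_0]$ follows from the claim on a sufficiently fine finite grid in $(0,T_0]$.
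\end{proof}

No nonempty event can have a higher speed, since every sample has probability $2^{-NP}$.

\paragraph{The free energy.}
Take $c$ from Theorem~\ref{thm:tail} and set $\lambda=c/(2C_0)$. Split according to whether $\cE_T\le\bE_T+\eps N$, and use \eqref{eq:density}. For $\gamma\le\lambda N$ and every event $A$ we find
\begin{equation}\label{eq:compare}
\PP_\gamma(A)\le\E\big[e^{\gamma(\cE_T-\bE_T)}\bm1_A\big]\le e^{\eps\gamma N}\PP(A)+e^{-cN^2/2}.
\end{equation}
Taking $A$ to be the whole space and $\gamma=\lambda N$ gives $f_N(T,\lambda N)\le f_N(T,0)+\eps+\log2/(\lambda N^2)$. Monotonicity in $\gamma$ now proves our main result.

\begin{theorem}\label{thm:free}
For every $\alpha>0$ and $T_0>0$,
\[
\lim_{\lambda\downarrow0}\ \limsup_{N\to\infty}\ \sup_{0\le T\le T_0}\ \sup_{0<\gamma\le\lambda N}\big|f_N(T,\gamma)-f_N(T,0)\big|=0 .
\]
\end{theorem}

The quenched limit is given by \cite[Theorem~1.1]{ABCHIM}. Combining the two results, for every $\alpha,\beta>0$ and every negative sequence $n=o(N)$,
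\begin{multline}\label{eq:formula}
\lim_{N\to\infty}\frac1{nN}\log\E Z^n=\log2+\sup_{\substack{\varrho>0\\0\le y\le\beta}}\ \inf_{\mathfrak m}\bigg\{\alpha\Big(\log\varrho-\frac{\varrho^2-1}2\Big)-\frac{y^2}{2\beta}+\phi(0,y)\\
+\frac\alpha2\int_0^1\Big(\frac1{\int_x^1\mathfrak m([0,t])\,dt}-\frac1{1-x}\Big)dx\bigg\}.
\end{multline}
Here $\mathfrak m$ ranges over probability measures with compact support in $[0,1)$, and $\phi$ solves
\[
-\partial_t\phi=\frac{\alpha\beta\varrho^2}2\Big(\partial_y^2\phi+\mathfrak m([0,t])(\partial_y\phi)^2\Big),\qquad\phi(1,y)=\log\cosh y .
\]
For $n<0$, formula \eqref{eq:formula} replaces the RS expression of \cite{DFM,AABFR}. It does not depend on $n$.

\section{Pattern decorrelation under partial annealing}\label{sec:patterns}

Equality of free energies does not by itself settle retrieval, which concerns metastable states. We therefore examine three further observables. The first is the \emph{retrieval landscape}
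\[
V_\mu(\ell)=-\frac TN\log\sum_{\sigma:\ d_H(\sigma,\xi^\mu)=\ell}e^{-\beta H(\sigma|\xi)},\qquad0\le\ell\le N,
\]
understood as the minimum of $H/N$ at $T=0$. The others are the \emph{stabilities} and the \emph{cross-talk},
\[
\Lambda_{\mu i}=\xi_i^\mu\sum_{j\ne i}J_{ij}\xi_j^\mu,\qquad
\cC=\frac1P\sum_{\mu\ne\nu}C_{\mu\nu}^2,\qquad\text{where }C_{\mu\nu}=\frac{\xi^\mu\cdot\xi^\nu}N .
\]
Neuron $i$ is stable in pattern $\mu$ when $\Lambda_{\mu i}>0$. Direct summation gives
\begin{equation}\label{eq:mean}
\frac1{NP}\sum_{\mu,i}\Lambda_{\mu i}=1-\alpha_N+\cC .
\end{equation}
In this section $C$ denotes constants depending only on $(\alpha,T_0)$.

\paragraph{Retrieval at fixed $n$.}
At bounded $\gamma$, inequality \eqref{eq:compare} shows that every event that is exponentially unlikely under $\PP$ remains so under $\PP_\gamma$.

\begin{theorem}\label{thm:land}
Let $\gamma$ be bounded. For every $\eps>0$ there is $c>0$ such that, for large $N$,
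\[
\PP_\gamma\Big(\max_{\mu,\ell}\big|V_\mu(\ell)-\E V_1(\ell)\big|\ge\eps\Big)\le e^{-cN},
\]
where $\E$ is the quenched expectation.
\end{theorem}

\begin{proof}
Multiplying column $i$ by $\xi_i^\mu$ turns pattern $\mu$ into $(1,\dots,1)$ and leaves the others independent and uniform. Lemma~\ref{lem:conc} and a union bound over $(\mu,\ell)$ show that the event has $\PP$-probability at most $e^{-c'N}$ for some $c'>0$. Apply \eqref{eq:compare} with its $\eps$ replaced by a number $\eps'$ such that $\gamma\eps'\le c'/2$.
\end{proof}

\begin{remark}
A pattern is protected by an extensive barrier when $V_\mu(\ell_2)-V_\mu(\ell_1)$ stays bounded below by a positive constant, for suitable distances $\ell_1<\ell_2$. By Theorem~\ref{thm:land}, these barriers have the same positions and heights for every fixed $n<0$ as for $n=0$. The retrieval line is thus the quenched one, whose zero-temperature endpoint is estimated at $\alpha\approx0.14$ in \cite{AGS}. Its displacement with $n$ in \cite{AABFR} is a property of the RS saddle point, and does not occur in the model in the thermodynamic limit.
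\end{remark}

\paragraph{Absence of decorrelation for $\gamma=o(N)$.}
For unbounded $\gamma$, the bound \eqref{eq:density} still allows a few neurons to become strongly correlated and distort all local fields. We use Theorem~\ref{thm:tail} to rule this out.

\begin{theorem}\label{thm:weak}
Let $\gamma=o(N)$. Under $\PP_\gamma$ we have $\cC\to\alpha$ in probability, and $\Lambda_{11}$ converges in law to a Gaussian with mean $1$ and variance $\alpha$. In particular, the expected fraction of unstable neurons tends to $\frac12\operatorname{erfc}(1/\sqrt{2\alpha})>0$.
\end{theorem}

\begin{proof}
We use only three properties of $\QQ=\PP_\gamma$:
\begin{enumerate}
\item[(a)] $d\QQ/d\PP\le e^{o(N^2)}$;
\item[(b)] $\QQ(\cE_T<\bE_T-\eps N)\to0$ for every $\eps>0$;
\item[(c)] $\QQ$ is invariant under permutations of the rows and of the columns.
\end{enumerate}
Property (c) is clear, and (a) follows from \eqref{eq:density}. On the event in (b) the density is at most $1$, so (b) follows from Lemma~\ref{lem:conc}.

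By (a) and (F3), we can couple $\eta\sim\QQ$ and $\xi\sim\PP$ so that $\|\eta-\xi\|_F/N\to0$ in probability. Fix $\eps\in(0,1)$, take $c$ from Theorem~\ref{thm:tail}, and put $u=\min\{c,\eps\}$. By (a), (b) and (F1), with probability tending to one,
\[
\|\xi\|\le L\sqrt N,\qquad\cE_T(\eta)\ge\bE_T-\eps N,\qquad\max_{|U|\le uN}\cE_T(\eta^{[U]})\le\bE_T+\eps N .
\]
We work on this event. By \eqref{eq:elem}, $\|\eta\|_*^2\le2N|\cE_T(\eta)|\le CN^2$. Apply (F4) to $\eta$ and let $U=\{i:p_i>1/(uN)\}$. Then $|U|\le uN$ and $\|\eta^{[U]}\|^2\le CN/u$.

Next we bound the removed part $Y=\eta-\eta^{[U]}$. Take a minimizer of $\cG_T(\cdot|\eta^{[U]})$ that is symmetric under $\sigma\mapsto-\sigma$. Overwrite the spins in $U$ by a fixed configuration maximizing $|Y\sigma|$. The entropy drops by at most $|U|\log2$, and the cross term in $|\eta\sigma|^2$ averages to zero. Hence
\[
\cE_T(\eta)\le\cE_T(\eta^{[U]})-\frac{\|Y\|_*^2}{2N}+T|U|\log2,
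\qquad\text{and so}\qquad\|Y\|_*\le C\sqrt\eps\,N .
\]

Let $\Gamma(A)=AA^\top A/N$, so that $\Lambda_{\mu i}(\eta)=\eta_i^\mu\Gamma(\eta)_{\mu i}-\alpha_N$. Write $\|\cdot\|_1$ for the entrywise $\ell^1$ norm. Row $\mu$ of $\Gamma(\eta)-\Gamma(\eta^{[U]})$, as a column vector, is
\[
N^{-1}\big(Y^\top\eta+(\eta^{[U]})^\top Y\big)\eta^\mu .
\]
Since $\|A^\top v\|_1\le\|A\|_*|v|$ and $\|\eta^{[U]}\|_*\le\|\eta\|_*$, its $\ell^1$ norm is at most $2\|Y\|_*\|\eta\|_*/N\le C\sqrt\eps\,N$. We also have
\[
\|\Gamma(A)-\Gamma(B)\|_F\le3N^{-1}\max\{\|A\|,\|B\|\}^2\,\|A-B\|_F .
\]
Apply this to the pairs $(\eta^{[U]},\xi^{[U]})$ and $(\xi^{[U]},\xi)$. Altogether,
\[
\frac{\|\Gamma(\eta)-\Gamma(\xi)\|_1}{NP}\le C\sqrt\eps+\frac Cu\,\frac{\|\eta-\xi\|_F}N+C\sqrt u .
\]
In addition, $\sum_{\mu,i}|\eta_i^\mu-\xi_i^\mu|\,|\Gamma(\xi)_{\mu i}|\le L^2\sqrt{NP}\,\|\eta-\xi\|_F$. As $\eps$ was arbitrary,
\begin{equation}\label{eq:coupled}
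\frac1{NP}\sum_{\mu,i}\big|\Lambda_{\mu i}(\eta)-\Lambda_{\mu i}(\xi)\big|\to0\quad\text{in probability}.
\end{equation}

Under $\PP$, the variable $N\Lambda_{11}-(N-1)$ is a sum of $(P-1)(N-1)$ independent signs, so the central limit theorem applies. Also $\E\cC=(P-1)/N$ and $\operatorname{Var}\cC\le4/N^2$, because the $C_{\mu\nu}$ with $\mu<\nu$ are pairwise independent. The limit of $\cC$ transfers to $\QQ$ by \eqref{eq:mean} and \eqref{eq:coupled}. The limit law of $\Lambda_{11}$ transfers by (c) and \eqref{eq:coupled}, tested against bounded Lipschitz functions.
\end{proof}

\paragraph{Orthogonalization on the scale $\gamma\sim N$.}
When $\gamma$ is of order $N$, the weight $e^{\gamma\cE_T}$ can compete with the entropy $NP\log2$ of the patterns.

\begin{theorem}\label{thm:strong}
Fix $\lambda>0$, let $\gamma\ge\lambda N$, and put $\bar\alpha=\max\{1,\alpha\}$ and $\kappa=2(T+\alpha/\lambda)\log2$. Then
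\begin{equation}\label{eq:strongf}
-\frac{\bar\alpha+\kappa}2-o(1)\le f_N(T,\gamma)\le-\frac{\bar\alpha}2+o(1).
\end{equation}
With $\PP_\gamma$-probability at least $1-e^{-N}$,
\[
\cC\le(\alpha-1)_++\kappa+o(1),\qquad
\frac1{NP}\sum_{\mu,i}\big|\Lambda_{\mu i}-(1-\alpha)_+\big|\le2\sqrt{\kappa(\bar\alpha+\kappa)}+o(1).
\]
The $o(1)$ terms are uniform in $T\le T_0$ and $\gamma\ge\lambda N$.
\end{theorem}

\begin{proof}
Hadamard matrices exist in every order $\mathsf p+1$ with $\mathsf p\equiv3\pmod4$ prime \cite{Paley}. By the prime number theorem for arithmetic progressions, there is one of order $N'\ge\max\{N,P\}$ with $N'/N\to\bar\alpha$. A $P\times N$ submatrix $\xi^*$ of it has $\|\xi^*\|^2\le N'$. Therefore
\[
\cE_T(\xi^*)\ge-N'/2-TN\log2,\qquad\E e^{\gamma\cE_T}\ge2^{-NP}e^{\gamma\cE_T(\xi^*)} .
\]
This gives the lower bound in \eqref{eq:strongf}. For the upper bound, every sample has $\min H\le-\max\{N,P\}/2$, as one sees by taking $\sigma=\xi^1$ or by averaging over $\sigma$.

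The same comparison shows that $\PP_\gamma\big(\cE_T<\cE_T(\xi^*)-(NP\log2+N)/\gamma\big)\le e^{-N}$. Outside this event, \eqref{eq:elem} gives
\begin{equation}\label{eq:flat}
\max_\sigma\sum_\nu m_\nu(\sigma)^2\le\max\{1,\alpha_N\}+\kappa',\qquad0<\kappa'=\kappa+o(1).
\end{equation}
Taking $\sigma=\xi^\mu$ yields $\sum_{\nu\ne\mu}C_{\mu\nu}^2\le(\alpha_N-1)_++\kappa'$ for every $\mu$, and hence the bound on $\cC$.

Suppose that $\alpha_N\le1$. Since $J\xi^\mu-\xi^\mu=\sum_{\nu\ne\mu}C_{\mu\nu}\xi^\nu$, the Cauchy--Schwarz inequality and \eqref{eq:flat} give, for every $\mu$,
\[
\frac1N\sum_i\big|\Lambda_{\mu i}-(1-\alpha_N)\big|=\max_\sigma\sum_{\nu\ne\mu}C_{\mu\nu}m_\nu(\sigma)\le\sqrt{\kappa'(1+\kappa')} .
\]

Suppose instead that $\alpha_N>1$, and let $A=J-\alpha_N\mathrm{Id}$. Its diagonal vanishes, so $x^\top Ax$ is affine in each coordinate. Thus \eqref{eq:flat} implies $x^\top Ax\le\kappa'N$ on all of $[-1,1]^N$. Also $\sigma^\top A\sigma\ge-\alpha_NN$ on $\Omega$, and
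\[
\sum_\mu(\xi^\mu)^\top A\xi^\mu=N\Tr(AJ)=N\Tr A^2\ge0 .
\]
For $t>0$ take $x=(\xi^\mu+t\operatorname{sign}(A\xi^\mu))/(1+t)$ and average over $\mu$. We obtain
\[
\frac{2t}{NP}\sum_{\mu,i}|\Lambda_{\mu i}|\le\kappa'(1+t)^2+\alpha_Nt^2 .
\]
The choice $t^2=\kappa'/(\alpha_N+\kappa')$ bounds the mean of $|\Lambda_{\mu i}|$ by $2\sqrt{\kappa'(\alpha_N+\kappa')}$.
\end{proof}

If $\gamma/N\to\infty$ and $T\to0$, the stabilities therefore concentrate at $(1-\alpha)_+$, and the largest load with a positive margin is $\alpha_c=1$. Below this load the margin equals that of the pseudoinverse rule \cite{KS}.

\begin{remark}
Using $\sigma=\xi^1$ as a trial state gives $f_N(T,0)\le-(1+\alpha)/2+o(1)$. By \eqref{eq:strongf}, for $\gamma\ge\lambda N$,
\[
f_N(T,\gamma)-f_N(T,0)\ge\tfrac12\big(\min\{1,\alpha\}-\kappa\big)-o(1).
\]
So the condition $\gamma=o(N)$ cannot be weakened to $\gamma=O(N)$. It also follows that, at fixed $n<0$, the limits $N\to\infty$ and $T\to0$ do not commute. Taking $N\to\infty$ first gives the quenched ground state energy, while taking $T\to0$ first gives $-\bar\alpha/2$.
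\end{remark}

\begin{remark}
The decorrelation experiment of \cite{AABFR} uses $N=500$, $\beta=1000$ and $n=-1$, that is, $\gamma/N=2$. It thus lies on the scale of Theorem~\ref{thm:strong}, and there is no conflict with Theorem~\ref{thm:weak}. The comparison is only indicative, because the dynamics used there does not sample $\PP_\gamma$ exactly.
\end{remark}

\paragraph{Biased patterns.}
In \cite{AABFR}, biased patterns serve as an initial condition. We consider the equilibrium counterpart, in which the a priori entries have a fixed mean $\tanh h\ne0$. With $\Sigma=\sum_{\mu,i}\xi_i^\mu$, the partially annealed law is $\PP_{\gamma,h}\propto e^{h\Sigma+\gamma\cE_T}\,\PP$.

\begin{theorem}\label{thm:bias}
If $\gamma=o(\sqrt N)$, then $\cE_T/N\to-\infty$ in $\PP_{\gamma,h}$-probability. If $\gamma/\sqrt N\to\infty$ and $\gamma=o(N)$, then $\cE_T/N-f_N(T,0)\to0$ in $\PP_{\gamma,h}$-probability, and the conclusions of Theorem~\ref{thm:weak} hold under $\PP_{\gamma,h}$. Here $f_N(T,0)$ is the unbiased quenched free energy.
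\end{theorem}

\begin{proof}
Write $x=-\cE_T/N$ and $\bar x=-\bE_T/N\le C_0$. Testing \eqref{eq:elem} with $\sigma=(1,\dots,1)$ gives $\Sigma^2\le P|\xi\sigma|^2\le2N^2Px$. Hence $|h\Sigma|\le C_hN^{3/2}\sqrt x$, with $C_h$ depending only on $h$ and $\alpha$.

Let $\gamma=o(\sqrt N)$ and fix $t>0$. Consider independent entries with mean $t\operatorname{sign}(h)/\sqrt N$. This law has relative entropy at most $t^2P$ with respect to $\PP$. By (F1), the mean of $x$ under it is at most $C(1+t^2)$. The Gibbs variational inequality therefore gives
\[
\log\E e^{h\Sigma+\gamma\cE_T}\ge\big(|h|\alpha t-o(1)\big)N^{3/2}.
\]
The event $\{x\le x_0\}$ has unnormalized weight at most $\exp(C_hN^{3/2}\sqrt{x_0})$. Taking $t$ large shows that its probability vanishes, for every $x_0$.

In the second regime, Jensen's inequality gives
\[
\frac{d\PP_{\gamma,h}}{d\PP}\le\exp\big(C_hN^{3/2}\sqrt x-\gamma N(x-\bar x)\big).
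\]
The exponent is at most $C_h^2N^2/(4\gamma)+C_0\gamma N=o(N^2)$. On $\{x\ge\bar x+\eps\}$ the ratio $\sqrt x/(x-\bar x)$ is bounded, so there the exponent is eventually at most $-\gamma N\eps/2$. Properties (a)--(c) in the proof of Theorem~\ref{thm:weak} thus hold. The convergence of $\cE_T/N-f_N(T,0)$ follows from (a), (b) and Theorem~\ref{thm:tail}.
\end{proof}

\section{Conclusions and outlooks}\label{sec:concl}

The effect of negative replicas on the Hopfield network depends on how $|n|\beta$ scales with $N$. At fixed $n<0$ the free energy is given by \eqref{eq:formula}, and the retrieval landscape is the quenched one. A bias is removed once $|n|\beta\gg\sqrt N$. Removing the random correlations between patterns requires $|n|\beta$ of order $N$. The margin $(1-\alpha)_+$, and with it $\alpha_c=1$, is reached at low temperature beyond that scale.

\medskip
Several questions remain open. At $\gamma=\lambda N$ we have bounds but no formula, and we have shown a strict change of the free energy only when $\kappa<\min\{1,\alpha\}$. Theorem~\ref{thm:strong} establishes capacity one in the sense of local stability for all but a vanishing fraction of neurons; it does not give extensive basins of attraction. Finally, we do not know whether Theorem~\ref{thm:land} extends to all $\gamma=o(N)$, as Theorems~\ref{thm:free} and \ref{thm:weak} do.

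\appendix

\section{Separation of the signal and replacement of the noise}\label{app:sep}

For $e=(\mu,i)$ and $x=(\sigma,z)$ let $X_e(x)=\theta z_\mu\sigma_i$. For $A\subset\mathbb R^{P_1}$ let
\[
\Xi(A)=\sup_{x\in\Omega\times A}\sum_e|X_e(x)|^3=\beta^{3/2}N^{-1/2}\sup_{z\in A}\|z\|_3^3 .
\]
Besides $D$, we use $B=\{|z|^2\le RN\}$ and $B_k=B\cap\{\|z\|_\infty^2\le RN/k\}$. On $B_k$ we have $|X_e|\le1$ and $\Xi(B_k)\le CN/\sqrt k$. On $D$ we have $|X_e|\le CN^{-1/4}$, and $\|z\|_3^3\le|z|\,\|z\|_4^2$ gives $\Xi(D)\le C\sqrt N$.

\paragraph{Replacement by Gaussian entries.}
Let $g$ be a standard Gaussian $P_1\times N$ matrix. For $A=B_k$ or $A=D$, we claim that
\begin{equation}\label{eq:univ}
\big|\E\log Z_A(\zeta,\chi)-\E\log Z_A(g,\chi)\big|\le C\,\Xi(A).
\end{equation}
We follow the interpolation method of \cite{CH}. Let $F=\log Z_A(\cdot,\chi)$, evaluated at $\sqrt t\,\zeta+\sqrt{1-t}\,g$, and let $\omega_t$ be the corresponding Gibbs measure. Then
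\[
\frac d{dt}\E F=\frac12\sum_e\E\Big[\Big(\frac{\zeta_e}{\sqrt t}-\frac{g_e}{\sqrt{1-t}}\Big)\partial_eF\Big].
\]
Gaussian integration by parts turns the $g_e$ term into $\E\partial_e^2F$. For a uniform sign and a smooth function $\varphi$, we have $|\E\zeta_e\varphi(\zeta_e)-\E\varphi'(\zeta_e)|\le\sup_{[-1,1]}|\varphi''|$. The $e$th summand is therefore at most $\E\sup_{\zeta_e\in[-1,1]}|\partial_e^3F|$ in absolute value.

The derivative $\partial_e^3F$ is the third centred Gibbs moment of $X_e$. Moving $\zeta_e$ within $[-1,1]$ changes the Gibbs density by a factor of at most $e^4$. The supremum is thus at most $8e^4\omega_t(|X_e|^3)$. Summing over $e$ proves \eqref{eq:univ}.

\paragraph{Proof of Lemma~\ref{lem:sep}.}
Let $\xi'$ consist of $P_1+k$ of the patterns, and let $Z'$ be its partition function. At most $\tau P$ patterns have been removed. By Jensen's inequality under the Gibbs measure of $Z$, and by exchangeability of the patterns,
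\[
\E\log Z-\E\log Z'\le\frac{\tau\beta}2\,\E\|\xi\|^2\le C\tau N .
\]

In the Hubbard--Stratonovich representation of $Z'$, the hidden vector given $\sigma$ is Gaussian with mean $\theta\xi'\sigma$ and identity covariance. If $\|\xi'\|\le L\sqrt N$, Markov's inequality shows that $|z|^2\le RN$ with probability at least $1/2$. For such $z$, deleting the $k$ coordinates of largest modulus leaves a vector in $B_k$. Integrating the deleted coordinates over all of $\mathbb R^k$ gives
\[
Z'\le2\binom Pk\max_{|I|=k}Z_{B_k}(\xi'^{I^c},\xi'^{I}),
\]
where $\xi'^I$ is the submatrix with rows in $I$. The event $\|\xi'\|>L\sqrt N$ contributes $o(1)$ to the expected logarithm. Indeed, it is exponentially unlikely, $\log Z'\le CN^2$, and $Z_{B_k}\ge2^N\cN(B_k)\ge1$.

Each $\log Z_{B_k}$ is convex in the pattern entries. On the solid cube, its gradient has squared norm at most $\beta RN+\beta^2kN$. By (F2) and a union bound over at most $P^k$ sets $I$,
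\[
\E\log Z'\le\E\log Z_{B_k}(\zeta,\chi)+o(N).
\]
By \eqref{eq:univ} and the inclusion $B_k\subset B$, the right side is at most $\E\log Z_B(g,\chi)+CN/\sqrt k+o(N)$.

Now fix $\chi$. Under the Gibbs measure of $Z_B(g,\chi)$, averaged over $g$, the law of $z$ is rotation invariant. The mean of $\|z\|_4^4$ is therefore at most $3R^2N^2/P_1\le KN/4$, where we used $P_1\ge\alpha N/4$. Two applications of Markov's inequality show that $Z_D\ge Z_B/2$ with probability at least $1/2$.

Both $\log Z_B$ and $\log Z_D$ are $\sqrt{\beta RN}$-Lipschitz in $g$. By the Gaussian Poincar\'e inequality, their difference has variance at most $4\beta RN$. Chebyshev's inequality then gives
\[
\E\log Z_B(g,\chi)\le\E\log Z_D(g,\chi)+C\sqrt N .
\]
Applying \eqref{eq:univ} with $A=D$ completes the proof.\qed

\section{Computation of the $r$-derivative}\label{app:stream}

We prove \eqref{eq:stream}. For a function $\varphi$ of a sign matrix, let $\nabla_e\varphi=\frac12(\varphi|_{\zeta_e=1}-\varphi|_{\zeta_e=-1})$. The Walsh expansion gives
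\[
\frac d{dr}\E\big[\varphi(\zeta)\varphi'(\zeta')\big]=\sum_e\E\big[\nabla_e\varphi(\zeta)\,\nabla_e\varphi'(\zeta')\big]
\]
for any two such functions $\varphi,\varphi'$. Apply this to the densities $\pi(x)$ and $\pi'(x')$ of $\omega=\omega_{\zeta,\chi}$ and $\omega'=\omega_{\zeta',\chi'}$.

Flipping $\zeta_e$ multiplies $\pi(x)$ by $e^{-2\zeta_eX_e(x)}/\omega(e^{-2\zeta_eX_e})$. Since $|X_e|\le1/2$ on $\Omega\times D$ for large $N$, Taylor's formula gives
\[
\frac{\nabla_e\pi(x)}{\pi(x)}=\frac{\zeta_e}2\Big(1-\frac{e^{-2\zeta_eX_e(x)}}{\omega(e^{-2\zeta_eX_e})}\Big)
=X_e(x)-\omega(X_e)+O\big(X_e(x)^2+\omega(X_e^2)\big),
\]
with a universal constant. Multiply this by the analogous expansion for $\pi'$. By the inequalities of Young and H\"older, the remainder is at most a constant times
\[
|X_e(x)|^3+|X_e(x')|^3+\omega(|X_e|^3)+\omega'(|X_e|^3).
\]
Its sum over $e$ is at most $C\,\Xi(D)\le C\sqrt N$.

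For the leading term, note that $\sum_eX_e(x)X_e(x')=\beta N\,(qp)(x,x')$. Introduce further independent replicas $y\sim\omega$ and $y'\sim\omega'$. We obtain
\[
\partial_r\Phi\le\beta N\Big\langle e^{aW(x,x')}\big[(qp)(x,x')-(qp)(y,x')-(qp)(x,y')+(qp)(y,y')\big]\Big\rangle_r+C\sqrt N\,\Phi .
\]
For each of the four pairs, $N|qp|\le W'/2$, where $W'$ is the value of $W$ on that pair. The variables $W=W(x,x')$ and $W'$ are exchangeable, and $(W-W')(e^{aW}-e^{aW'})\ge0$. Hence
\[
\langle W'e^{aW}\rangle_r\le\langle We^{aW}\rangle_r=\partial_a\Phi .
\]
The four terms together contribute at most $2\beta\,\partial_a\Phi$, which proves \eqref{eq:stream}.\qed

\end{document}
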